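\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
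\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\tM}{\widetilde{\mathsf{M}}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Cw}{\mathsf{C}_{-w}}
\newcommand{\Fw}{\mathcal{F}_{-w}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\overline{\mathbf{k}}}
\newcommand{\extn}[1]{\langle #1\rangle}
\newcommand{\bij}{\stackrel{1-1}{\longleftrightarrow}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\rad}{\mathsf{rad}}

\title[Maximal orthogonal collections and simple-minded systems]{Maximal orthogonal collections and simple-minded systems in negative cluster categories of finite-dimensional algebras}
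\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coelho Sim\~oes, Pauksztello and Ploog showed that the $w$-simple-minded systems in the $(-w)$-cluster category of an acyclic quiver correspond to the simple-minded collections in a fundamental domain of the derived category. We strengthen this theorem in two ways, over an arbitrary field. First, we remove the generation hypothesis: for a piecewise hereditary algebra, every finite maximal $w$-orthogonal collection already comes from such a simple-minded collection. Secondly, we extend the correspondence to all algebras of finite global dimension, determine its image, and prove that it reaches every $w$-simple-minded system if and only if the algebra is hereditary. For each $w$ we also give an algebra of global dimension two with a $w$-simple-minded system that comes from no simple-minded collection at all.
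\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section*{Introduction}

Two basic facts about the cluster category of an acyclic quiver are that its cluster-tilting objects can be lifted to the derived category, and that they are exactly the maximal rigid objects \cite{BMRRT}. The second fact replaces a generation property by a condition on pairs of indecomposable objects, and so makes the theory accessible to combinatorics.

On the negative Calabi--Yau side, one fixes an integer $w\geq 1$ and a finite-dimensional algebra $A$ of finite global dimension over a field $\kk$. Write $\SSS$ for the Serre functor of $\Db(A)$ and put $F=\Sigma^w\SSS$. The negative cluster category $\Cw(A)$ is the triangulated hull of $\Db(A)/F$, and it comes with a projection $\pi\colon \Db(A)\to\Cw(A)$. The role of cluster-tilting objects is taken by $w$-simple-minded systems \cite{CSP,Dugas,KL}; see \cite{Fushimi} for a recent Morita theorem based on them. If $(\sX,\sY)$ is the standard t-structure, we put
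\[
\Fw=\sX\cap F\sY .
\]
For hereditary $A$ this is a fundamental domain for $F$.

Building on \cite{BRT,CS}, Iyama and Jin \cite{IJ} proved that in Dynkin type $\pi$ identifies the simple-minded collections contained in $\Fw$ with the $w$-simple-minded systems in $\Cw(A)$. Coelho Sim\~oes, Pauksztello and Ploog \cite[Theorem A]{CSPP} extended this to all acyclic quivers over an algebraically closed field. In Dynkin type the generation axiom of a $w$-simple-minded system can be relaxed to that of a $w$-Riedtmann configuration. This fails for the Kronecker quiver \cite[Example 4.3]{CSPP}, and the proof in \cite{CSPP} depends on the functorial finiteness of extension closures.

Our first theorem shows that a cardinality condition is all that is needed.

\begin{introtheorem}[Theorem~\ref{thm:hereditary} and Corollary~\ref{cor:gap}]\label{A}
Let $A$ be a finite-dimensional hereditary algebra with $n$ simple modules. Then $\pi$ induces a bijection
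\[
\left\{\parbox{5.6cm}{\centering simple-minded collections of $\Db(A)$ contained in $\Fw$}\right\}
\bij
\left\{\parbox{5.6cm}{\centering finite maximal $w$-orthogonal collections in $\Cw(A)$}\right\}.
\]
The collections on the right have $n$ members and are precisely the $w$-simple-minded systems. Every other maximal $w$-orthogonal collection has the cardinality of the algebraic closure $\kb$.
\end{introtheorem}

Here `maximal' refers to inclusion. We prove the theorem for every hereditary abelian category that is derived equivalent to a finite-dimensional algebra, so it also covers weighted projective lines. For Dynkin quivers and $w=1$, maximal orthogonal collections are the Hom-configurations studied in \cite{CS}. Theorem~\ref{A} also proves, for trivial extensions of piecewise hereditary algebras, Zhang's conjecture that a finite weakly simple-minded system is a simple-minded system. The conjecture was known for representation-finite self-injective algebras \cite{KL} and for domestic Brauer graph algebras; see \cite[\S4.1]{CX}.

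The closest results for module categories are due to Asai. Over an algebraically closed field, he showed that the members of a maximal finite semibrick have open orbits \cite{Asai1}, and that bicompact torsion classes over hereditary algebras are functorially finite \cite{Asai2}. As in \cite{Asai1}, we enlarge a collection by deforming. In our case a whole cycle of extensions is deformed at once.

Next we drop the assumption that $A$ is hereditary. Finite global dimension is the condition under which $\Db(A)$ has a Serre functor, so this is the full range of algebras for which $F$ and $\Fw$ are defined as above.

\begin{introtheorem}[Corollary~\ref{cor:bijection} and Theorem~\ref{thm:converse}]\label{B}
Let $A$ be a finite-dimensional algebra of finite global dimension. Then $\pi$ induces a bijection
\[
\left\{\parbox{5.2cm}{\centering simple-minded collections of $\Db(A)$ contained in $\Fw$}\right\}
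\bij
\left\{\parbox{7.2cm}{\centering $w$-simple-minded systems in $\Cw(A)$ with a $(2w+1)$-orthogonal lift to $\Fw$}\right\}.
\]
The right-hand side contains all $w$-simple-minded systems if and only if $A$ is hereditary.
\end{introtheorem}

In fact, the orthogonality condition on the lift cannot be omitted for any non-hereditary algebra. The bijection follows from a statement that does not involve $\Fw$. We call a simple-minded collection with aisle $\sX_\sS$ \emph{admissible} if $F\sX_\sS\subseteq\Sigma\sX_\sS$.

\begin{introtheorem}[Theorems~\ref{thm:slices} and~\ref{thm:example}]\label{C}
Let $A$ be a finite-dimensional algebra of finite global dimension. Every $w$-simple-minded system in $\Cw(A)$ is finite and lies in the image of $\pi$. It comes from an admissible simple-minded collection if and only if its weighted quiver has no oriented cycle of positive weight.

For each $w\geq1$ there is an algebra $A$ of global dimension two and a $w$-simple-minded system in $\Cw(A)$ that is not the image of any simple-minded collection of $\Db(A)$.
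\end{introtheorem}

Admissible collections are analogous to the $d$-silting objects of Hanihara and Iyama \cite{HI}, who study the corresponding lifting problems for cluster-tilting objects. The passage from simple-minded collections to simple-minded systems in singularity categories was established by Jin \cite{Jin1,Jin2}.

The paper is organised as follows. Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:orth} collects the facts on orthogonal collections that we need. In Section~\ref{sec:lifting} we obtain the lifting results of Theorems~\ref{B} and~\ref{C} by means of a co-t-structure. Theorem~\ref{A} is proved in Section~\ref{sec:maximal}, without using the results of \cite{CSPP}. Section~\ref{sec:nonhereditary} shows that our statements are sharp.

\subsection*{Notation convention}
Throughout, $\kk$ is an arbitrary field, $w\geq 1$, and $A$ is a finite-dimensional $\kk$-algebra of finite global dimension with $n$ simple modules. We write $\sD=\Db(A)$, $\Cw=\Cw(A)$ and $(-)^*=\Hom_\kk(-,\kk)$. A collection is a set of isomorphism classes of objects. Expressions such as $F^{<0}\sS$ stand for the evident unions.

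\section{Preliminaries}\label{sec:prelim}

For classes of objects $\sU,\sV$ in a triangulated category, $\sU*\sV$ consists of the middle terms of triangles $u\to d\to v\to\Sigma u$ with $u\in\sU$ and $v\in\sV$. We write $\extn{\sU}$ for the extension closure of $\sU\cup\{0\}$, and $\sU^\perp$, ${}^\perp\sU$ for the Hom-perpendicular categories. The \emph{cocone} of a morphism is $\Sigma^{-1}$ of its cone.

Suppose that $\sU,\sV\subseteq\sD$ are closed under summands, $\Hom(\sU,\sV)=0$ and $\sD=\sU*\sV$. Then $\sU={}^\perp\sV$ and $\sV=\sU^\perp$. The pair is a \emph{t-structure} if $\Sigma\sU\subseteq\sU$, in which case its heart is $\sU\cap\Sigma\sV$. It is a \emph{co-t-structure} if $\Sigma\sV\subseteq\sV$. It is \emph{bounded} if each object lies in a shift of $\sU$ and in a shift of $\sV$.

\subsection{The functor $F$}
We use Serre duality in the form
\begin{equation}\label{eq:serre}
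\Hom(\Sigma^jy,Fx)\simeq\Hom(\Sigma^{w-j}x,y)^*\qquad(j\in\bZ).
\end{equation}
Let $\sX$ and $\sY$ consist of the complexes with cohomology in degrees $\leq0$ and $\geq1$, respectively, and let $g$ be the global dimension of $A$. Since $\SSS=-\otimes^{\mathbf L}_AA^*$, we have
\begin{equation}\label{eq:bounds}
F\sX\subseteq\Sigma^w\sX,\qquad F^{-1}\sY\subseteq\Sigma^{-w}\sY,\qquad \Hom(\sX,\sY)=0=\Hom(\sY,\Sigma^g\sX).
\end{equation}
Hence, if the cohomology of $x$ and $y$ lies in a given finite interval, then
\begin{equation}\label{eq:far}
\Hom(F^ix,y)=0\quad\text{for }|i|>m,
\end{equation}
where $m$ depends only on the interval. Moreover, the $F$-orbit of a nonzero object meets $\Fw$ at most once.

\subsection{Negative cluster categories}
We recall Keller's construction \cite[\S5]{Keller}. Let $\mathcal A$ be the dg category of bounded complexes of finitely generated projective $A$-modules, and lift $F$ to a dg endofunctor of $\mathcal A$. Put
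\[
\pi x=\bigoplus_{i\in\bZ}\varinjlim_p\mathcal A(F^pA,F^{p+i}x),\qquad B=\pi A .
\]
Then $B$ is a dg algebra and $\pi x$ is a dg $B$-module. Both have an additional grading by $i$, which we call the \emph{weight}. The category $\Cw$ is the perfect derived category of $B$, with weights forgotten. The triangle functor $\pi\colon\sD\to\Cw$ satisfies
\begin{equation}\label{eq:orbit}
\pi F\simeq\pi,\qquad \Hom(\pi x,\pi y)=\bigoplus_{i\in\bZ}\Hom(x,F^iy),\qquad \Cw=\thick(\pi\sD).
\end{equation}
By \eqref{eq:far}, $\Cw$ is Hom-finite and Krull--Schmidt. If $\sD$ is equivalent to the bounded derived category of a hereditary abelian category, then $\pi$ is essentially surjective and $\Cw$ is the orbit category itself \cite[Theorem 1]{Keller}.

\begin{lemma}\label{lem:pi}
\begin{enumerate}[label=(\arabic*)]
\item If $x,y\in\sD$ are indecomposable, then so is $\pi x$, and $\pi x\simeq\pi y$ if and only if $x$ and $y$ lie in the same $F$-orbit.
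\item Let $Z$ be a weight-graded dg $B$-module and $c\in\Cw$. Every morphism $c\to Z$ in the derived category $\sD(B)$ factors through an object of $\pi\sD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The finite-dimensional $\bZ$-graded algebra $\End(\pi x)$ has local degree zero part, so it is local \cite{GG}. If $f\colon\pi x\to\pi y$ has inverse $h$, then $1_x=\sum_ih_{-i}f_i$ in terms of homogeneous components. One of the summands is invertible, whence $x\simeq F^iy$ for some $i$.

(2) Regard $\pi$ as a functor to the derived category of weight-graded dg modules. It is fully faithful, because it is so on the shifts of the generator $A$. It turns $F$ into the shift of weights. Its essential image therefore contains all finitely generated semi-free weight-graded modules. A weight-graded semi-free resolution of $Z$ is a directed union of such modules, and $\Hom_{\sD(B)}(c,-)$ commutes with directed unions since $c$ is perfect.
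\end{proof}

\section{Orthogonal collections}\label{sec:orth}

The material in this section is essentially known; see \cite{CSP,Dugas,Jin1,Jorgensen}. As it is often stated over an algebraically closed field, we include short proofs. Let $\sT$ be either $\sD$ or $\Cw$. For a collection $\sS$ in $\sT$ and $v\geq0$, put
\[
\extn{\sS}_v=\extn{\Sigma^j\sS\mid 0\leq j<v}.
\]
The \emph{length} of $d\in\extn{\sS}_v$ is the least $l$ such that $d\in g_1*\cdots*g_l$ with all factors $g_i$ in $\bigcup_{0\leq j<v}\Sigma^j\sS$.

\begin{definitions}
A collection $\sS$ in $\sT$ is \emph{$w$-orthogonal} if its members have division endomorphism rings, there are no nonzero morphisms between distinct members, and $\Hom(\Sigma^j\sS,\sS)=0$ for $0<j<w$. We allow $w=\infty$ here. The collection is
\begin{enumerate}[label=(\roman*)]
\item a \emph{simple-minded collection} if it is $\infty$-orthogonal and $\thick(\sS)=\sT$;
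\item a \emph{$w$-simple-minded system} if it is $w$-orthogonal and $\extn{\sS}_w=\sT$;
\item a \emph{(left) $w$-Riedtmann configuration} if it is $w$-orthogonal and $\extn{\sS}_w^\perp=0$;
\item \emph{maximal $w$-orthogonal} if it is $w$-orthogonal and is not properly contained in a $w$-orthogonal collection.
\end{enumerate}
\end{definitions}

Clearly (ii) implies (iii), and (iii) implies (iv). Lemma~\ref{lem:basic}(1) below shows that (ii) agrees with the definition in \cite{CSPP}.

By Lemma~\ref{lem:pi}(1) and \eqref{eq:orbit}, $\pi$ identifies the $F$-stable $w$-orthogonal collections in $\sD$ with the $w$-orthogonal collections in $\Cw$ contained in $\pi\sD$. Here one uses that homogeneous endomorphisms of $\pi x$ of nonzero weight are nilpotent. A \emph{lift} of a collection $\sM$ in $\Cw$ is a collection in $\sD$ that $\pi$ maps bijectively onto $\sM$.

We need the following part of the Koenig--Yang correspondences.

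\begin{theorem}[{\cite{KY}}]\label{thm:KY}
\begin{enumerate}[label=(\arabic*)]
\item Let $\sS$ be a simple-minded collection in $\sD$. Then $|\sS|=n$, and $\sS$ is the set of simple objects in the heart of the bounded t-structure $(\sX_\sS,\sY_\sS)=(\extn{\Sigma^{\geq0}\sS},\extn{\Sigma^{<0}\sS})$. For each $s\in\sS$ there is $p_s\in\sD$ such that, for $s'\in\sS$, we have $\Hom(p_s,\Sigma^js')\neq0$ if and only if $s'=s$ and $j=0$.
\item If $(\sU,\sV)$ is a bounded co-t-structure in $\sD$, then $\sV=\sX_\sS$ for some simple-minded collection $\sS$.
\end{enumerate}
\end{theorem}

\subsection{Filtrations}

\begin{lemma}\label{lem:swap}
Let $\sG$ and $\sR$ be classes of objects such that every nonzero morphism $x\to\Sigma r$ with $x\in\sG$ and $r\in\sR$ is invertible. Then $\extn{\sG\cup\sR}=\extn{\sG}*\extn{\sR}$.
\end{lemma}

\begin{proof}
An object of $r*x$ is either $x\oplus r$ or zero. Thus two adjacent factors that occur in the wrong order can be interchanged or deleted.
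\end{proof}

\begin{lemma}\label{lem:basic}
Let $\sS$ be a $w$-orthogonal collection in $\sT$, and let $d'$ be the cocone of a nonzero morphism $f\colon d\to s$ with $s\in\sS$.
\begin{enumerate}[label=(\arabic*)]
\item We have $\extn{\sS}_w=\Sigma\extn{\sS}_{w-1}*\extn{\sS}=\Sigma^{w-1}\extn{\sS}*\cdots*\extn{\sS}$.
\item If $d\in\extn{\sS}_w$, then $d'$ lies in $\extn{\sS}_w$ and has smaller length than $d$. Dually, the same holds for the cone of a nonzero morphism $\Sigma^{w-1}s\to d$.
\item The subcategory $\extn{\sS}_w$ is closed under summands.
\item If $\Hom(\Sigma^jd,\sS)=0$ for $1\leq j\leq w$, then the same holds for $d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma~\ref{lem:swap}.

For (2), take a shortest tower $0=d_0\to\cdots\to d_l=d$ with factors $g_1,\dots,g_l$. Let $i$ be minimal such that the restriction $f_i\colon d_i\to s$ is nonzero. Then $f_i$ factors through a nonzero morphism $g_i\to s$, which must be invertible. So $f_i$ has cocone $d_{i-1}$, and the octahedral axiom gives $d'\in d_{i-1}*g_{i+1}*\cdots*g_l$.

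For (3), let $a$ be a summand of $x\in\extn{\sS}_w$. We use induction on $w$ and then on the length of $x$. If there is a nonzero morphism $a\to s$ with $s\in\sS$, its cocone $a'$ is a summand of an object of smaller length, by (2). Hence $a\in a'*s\subseteq\extn{\sS}_w$. Otherwise $a$ is a summand of an object of $\Sigma\extn{\sS}_{w-1}$, by (1).

For (4), let $u\in\sS$ and $1\leq j\leq w$. In the exact sequence
\[
\Hom(\Sigma^jd,u)\to\Hom(\Sigma^jd',u)\to\Hom(\Sigma^{j-1}s,u)\to\Hom(\Sigma^{j-1}d,u)
\]
the first term vanishes and the last map is injective.
\end{proof}

\begin{lemma}[{cf.\ \cite[Theorem 6.2]{Jin1}}]\label{lem:stable}
Every $w$-simple-minded system $\sS$ in $\sD$ satisfies $F\sS=\sS$.
\end{lemma}

\begin{proof}
Let $u\in\sS$. For $y\in\sS$ and $1\leq j\leq w$, \eqref{eq:serre} shows that $\Hom(\Sigma^jy,Fu)=0$ unless $(y,j)=(u,w)$. As $0\neq Fu\in\extn{\sS}_w$, there is a nonzero morphism $f\colon v\to Fu$ with $v\in\sS$. The map $\Hom(\Sigma^wu,f)$ is surjective, being dual to the injection $\Hom(f,Fu)$. Thus $\Hom(\Sigma^jy,f)$ is surjective for $1\leq j\leq w$. It is injective for $0\leq j<w$ by orthogonality. The cone of $f$ therefore lies in $(\Sigma\extn{\sS}_w)^\perp=0$. This proves $F\sS\subseteq\sS$, and the inclusion $F^{-1}\sS\subseteq\sS$ is dual.
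\end{proof}

\subsection{Mutation}
Let $\sS$ be a $w$-simple-minded system in $\sD$, and let $\sR\subseteq\sS$ satisfy $F\sR=\sR$. Given $t\in\sS\setminus\sR$, put $t_0=t$. As long as there is a nonzero morphism $t_i\to\Sigma r_i$ with $r_i\in\sR$, choose one and let $t_{i+1}$ be its cocone. By Lemma~\ref{lem:basic}(2), applied to $\Sigma\sS$, this process stops at some object $t'$. We obtain a triangle
\begin{equation}\label{eq:mutation}
e_t\to t'\to t\to\Sigma e_t\qquad\text{with }e_t\in\extn{r_0,r_1,\dots}.
\end{equation}

\begin{proposition}\label{prop:mutation}
Let $t,u\in\sS\setminus\sR$.
\begin{enumerate}[label=(\arabic*)]
\item We have $\Hom(\Sigma^jt',\sR)=0$ for $-1\leq j<w$.
\item The map $\Hom(\Sigma^jt,u)\to\Hom(\Sigma^jt',u)$ is bijective for $0\leq j<w$.
\item The \emph{mutation} $\sS'=\Sigma\sR\cup\{t'\mid t\in\sS\setminus\sR\}$ is a $w$-simple-minded system.
\end{enumerate}
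\end{proposition}

\begin{proof}
In (1), the case $j=-1$ holds by construction, and the others follow from Lemma~\ref{lem:basic}(4) applied to $\Sigma\sR$. Orthogonality and \eqref{eq:serre} give $\Hom(\Sigma^j\sR,u)=0$ for $0\leq j\leq w$, which proves (2).

By (1) and (2), $\Hom(\Sigma^jt',u')\simeq\Hom(\Sigma^jt',u)\simeq\Hom(\Sigma^jt,u)$ for $0\leq j<w$. For $t=u$ and $j=0$ this is an isomorphism of rings. By (1) and \eqref{eq:serre}, both $\Hom(\Sigma^jt',\Sigma\sR)$ and $\Hom(\Sigma^{j+1}\sR,t')$ vanish for $0\leq j\leq w$. Hence $\sS'$ is $w$-orthogonal.

By \eqref{eq:mutation} we have $\sS\setminus\sR\subseteq\extn{\sS'}$, so $\sD$ is the extension closure of $\extn{\sS'}_w\cup\sR$. Lemma~\ref{lem:swap} gives $\sD=\extn{\sS'}_w*\extn{\sR}$, and so ${}^\perp\sR\subseteq\extn{\sS'}_w$ by Lemma~\ref{lem:basic}(3). Iterating the dual part of Lemma~\ref{lem:basic}(2) for $\Sigma\sS$ gives $\sD=\extn{\Sigma^w\sR}*(\Sigma^w\sR)^\perp$. Since $(\Sigma^w\sR)^\perp={}^\perp\sR$ by \eqref{eq:serre}, both factors lie in $\extn{\sS'}_w$.
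\end{proof}

\section{Lifting simple-minded systems}\label{sec:lifting}

Recall that a simple-minded collection $\sS$ in $\sD$ is admissible if $F\sX_\sS\subseteq\Sigma\sX_\sS$. By \eqref{eq:bounds}, the simple $A$-modules form an example. The purpose of this section is to recognise admissible collections among the lifts of $w$-simple-minded systems.

\begin{definition}
Let $\sS=\{s_a\}$ be a lift of a $w$-simple-minded system $\sM$ in $\Cw$. The \emph{weighted quiver} has vertices $a$, and an arrow $a\to b$ of weight $i$ whenever $\Hom(s_a,\Sigma^jF^is_b)\neq0$ for some $1\leq j\leq w$. We call $\sS$ a \emph{slice} of $\sM$ if no arrow has positive weight.
\end{definition}

Replacing each $s_a$ by $F^{m_a}s_a$ changes the weight $i$ of an arrow $a\to b$ to $i+m_a-m_b$. So the total weight of an oriented cycle depends only on $\sM$.

\begin{theorem}\label{thm:slices}
\begin{enumerate}[label=(\arabic*)]
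\item Every $w$-simple-minded system in $\Cw$ is finite and has a lift.
\item The admissible simple-minded collections in $\sD$ are precisely the slices of $w$-simple-minded systems in $\Cw$.
\item A $w$-simple-minded system in $\Cw$ has a slice if and only if its weighted quiver has no oriented cycle of positive weight.
\end{enumerate}
\end{theorem}

\subsection{Systems in the triangulated hull}
The next proof rests on the familiar idea that an object which is rigid under the multiplicative group is gradable; compare \cite{Rouquier}.

\begin{proposition}\label{prop:gradable}
The functor $\pi$ induces a bijection between the $w$-simple-minded systems in $\sD$ and those in $\Cw$.
\end{proposition}

\begin{proof}
If $\sS$ is a $w$-simple-minded system in $\sD$, then $\pi\sS$ is $w$-orthogonal by Lemma~\ref{lem:stable}. The subcategory $\extn{\pi\sS}_w$ contains $\pi\sD$ and is closed under extensions and summands, so it equals $\Cw$.

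Conversely, let $\sM$ be a $w$-simple-minded system in $\Cw$ and let $M\in\sM$. Make $Z=M\otimes_\kk\kk[z^{\pm1}]$ into a dg $B$-module by
\[
(x\otimes z^l)b=xb\otimes z^{l+i}\qquad\text{for $b$ of weight $i$}.
\]
It is weight-graded by the powers of $z$. Evaluation at $z=1$ gives an exact sequence of dg modules
\[
0\longrightarrow Z\xrightarrow{\,z-1\,}Z\xrightarrow{\ \varepsilon\ }M\longrightarrow0 .
\]
The cohomological functor $G=\Hom_{\sD(B)}(-,Z)$ on $\Cw$ takes values in $\kk[z^{\pm1}]$-modules, and $G(\Sigma^jB)=H^{-j}(M)\otimes\kk[z^{\pm1}]$. Hence all values of $G$ are finitely generated, and not all of them are torsion. As $\Cw=\extn{\sM}_w$, the module $G(N)$ has positive rank for some $N\in\Sigma^j\sM$ with $0\leq j<w$. Then $z-1$ is not surjective on $G(N)$, so there is $f\colon N\to Z$ with $\varepsilon f\neq0$. By orthogonality $\varepsilon f$ is invertible. Lemma~\ref{lem:pi} now shows that $M$ is a summand of an object of $\pi\sD$, and hence that $M\in\pi\sD$.

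It remains to show that the preimage $\tM$ of $\sM$ satisfies $\extn{\tM}_w=\sD$. We prove, for $0\leq v\leq w$, that $\pi d\in\extn{\sM}_v$ implies $d\in\extn{\tM}_v$, by induction on $v$ and then on the length of $\pi d$. The case $\pi d=0$ is clear. If there is a nonzero morphism from $d$ to a member of $\tM$, then the induction hypothesis applies to its cocone, by Lemma~\ref{lem:basic}(2). Otherwise $\Hom(\pi d,\sM)=0$. In that case $\pi\Sigma^{-1}d\in\extn{\sM}_{v-1}$ by Lemma~\ref{lem:basic}(1) and (3), and induction applies again.
\end{proof}

\subsection{From collections to slices}

\begin{proposition}\label{prop:forward}
Let $\sS$ be an admissible simple-minded collection. Then
\begin{equation}\label{eq:vanish}
\Hom(\Sigma^j\sS,F^i\sS)=0\qquad\text{for all $i\geq1$ and all integers $j<w$},
\end{equation}
$F^{\bZ}\sS$ is a $w$-simple-minded system in $\sD$, and $\sS$ is a slice of the $w$-simple-minded system $\pi\sS$.
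\end{proposition}

\begin{proof}
Since $F^i\sS\subseteq\Sigma^i\sX_\sS$ for $i\geq0$, we have $\Hom(\Sigma^lF^i\sS,\sS)=0$ whenever $i,l\geq0$ are not both zero. Duality \eqref{eq:serre} turns this into \eqref{eq:vanish}. So the objects $F^is$ are pairwise non-isomorphic and form a $w$-orthogonal collection. By Proposition~\ref{prop:gradable}, we only have to show that $\sG=\extn{F^\bZ\sS}_w$ equals $\sD$.

Fix $s\in\sS$, take $p=p_s$ as in Theorem~\ref{thm:KY}, and put $p'=\Sigma^{-1}Fp$. We have $p\in{}^\perp\sY_\sS=\sX_\sS$, and so $p'\in\sX_\sS$ by admissibility. For $x\in\sX_\sS$, both $Fx$ and $\Sigma x$ lie in $\Sigma\sX_\sS$, whence
\[
\Hom(\Sigma^wx,p)\simeq\Hom(p,Fx)^*=0,\qquad\Hom(\Sigma^wx,p')\simeq\Hom(p,\Sigma x)^*=0 .
\]
Thus $p$ and $p'$ lie in $\sX_\sS\cap\Sigma^w\sY_\sS=\extn{\sS}_w$. There is a nonzero morphism $p\to s$ and, by duality, a nonzero morphism $\Sigma^{w-1}s\to p'$. By Lemma~\ref{lem:basic}(2), the cocone $q$ of the first and the cone $q'$ of the second lie in $\extn{\sS}_w$. Therefore
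\[
\Sigma^{-1}s\in F^{-1}p'*q\subseteq\sG\qquad\text{and}\qquad\Sigma^ws\in q'*Fp\subseteq\sG .
\]
As $F\sG=\sG$, it follows that $\sG$ is closed under $\Sigma^{\pm1}$. Hence $\sG\supseteq\extn{\Sigma^\bZ\sS}=\sD$.
\end{proof}

\begin{corollary}\label{cor:finite}
Every $w$-simple-minded system $\sM$ in $\Cw$ is finite.
\end{corollary}

\begin{proof}
Let $c$ be the direct sum of the objects $\Sigma^j\pi s$, for $s$ a simple module and $0\leq j<w$. By Proposition~\ref{prop:forward}, every $M\in\sM$ receives a nonzero morphism from $c$. Hence $M$ is among the finitely many factors of a fixed filtration of $c\in\extn{\sM}_w$.
\end{proof}

\subsection{From slices to collections}

\begin{proposition}\label{prop:backward}
Let $\sS$ be a slice of a $w$-simple-minded system in $\Cw$. Then $\sS$ is an admissible simple-minded collection, and $\sX_\sS=\extn{F^{<0}\sS}_w^\perp$.
\end{proposition}

\begin{proof}
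Put $\sS_-=F^{<0}\sS$ and $\sS_+=F^{\geq0}\sS$. Their disjoint union is a $w$-simple-minded system in $\sD$, by Proposition~\ref{prop:gradable}. The subcategories $\sU=\extn{\sS_-}_w$ and $\sV=\extn{\sS_+}_w$ are closed under summands. Orthogonality and the slice condition give $\Hom(\sS_-,\Sigma^j\sS_+)=0$ for $1-w\leq j\leq w$, so
\[
\Hom(\sU,\sV)=0=\Hom(\sU,\Sigma\sV).
\]
Lemma~\ref{lem:swap} yields $\sD=\sU*\sV$, and then $\Sigma\sV\subseteq\sU^\perp=\sV$. Thus $(\sU,\sV)$ is a co-t-structure. In particular,
\begin{equation}\label{eq:minusplus}
\Hom(\Sigma^j\sS_-,\sS_+)=0\qquad\text{for all }j<w .
\end{equation}
Since $\sS$ is finite, \eqref{eq:bounds} provides an integer $c$ with $\sU\subseteq\Sigma^c\sY$ and $\sV\subseteq\Sigma^{-c}\sX$. It then gives $\Sigma^{c+g}\sX\subseteq\sU^\perp=\sV$ and $\Sigma^{-c-g}\sY\subseteq{}^\perp\sV=\sU$. So the co-t-structure is bounded, and $\sV=\sX_{\sS'}$ for a simple-minded collection $\sS'$, by Theorem~\ref{thm:KY}.

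We have $\Hom(\Sigma^j\sS_-,F\sS_+)=0$ for $j<w$ by \eqref{eq:minusplus}, and for $j=w$ by \eqref{eq:serre} and orthogonality. Hence $F\sS_+\subseteq(\Sigma\sU)^\perp=\Sigma\sV$. It follows that $F\sV\subseteq\Sigma\sV$, that is, $\sS'$ is admissible.

Finally, we show that $\sS=\sS'$. For $j\geq1$, the spaces $\Hom(\Sigma^j\sS_+,\sS)$ are dual to the spaces $\Hom(\Sigma^{w-j}F^{-1}\sS,\sS_+)$, which vanish by \eqref{eq:minusplus}. So $\sS$ is contained in the heart $\sV\cap(\Sigma\sV)^\perp$ of $\sS'$. Apart from the members of $\sS$, all the generators of $\sV=\extn{\sS_+}_w$ lie in $\Sigma\sV$. Therefore every nonzero object of the heart receives a nonzero morphism from $\sS$. If $h$ is a simple subobject of $s\in\sS$, we get a nonzero composite $s_1\to h\to s$ with $s_1\in\sS$. It is invertible, so $s$ is simple. Every simple object receives a nonzero morphism from $\sS$, and thus belongs to $\sS$.
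\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slices}]
Part (1) is Proposition~\ref{prop:gradable} together with Corollary~\ref{cor:finite}. Part (2) combines Propositions~\ref{prop:forward} and~\ref{prop:backward}. The condition in (3) is clearly necessary. If it holds, choose a lift $\{s_a\}$; its weighted quiver is finite by \eqref{eq:far}. Let $m_a$ be the largest weight of a path, possibly trivial, ending at $a$. Then $m_b\geq m_a+i$ for each arrow $a\to b$ of weight $i$, so $\{F^{m_a}s_a\}$ is a slice.
\end{proof}

\begin{lemma}\label{lem:admissible}
Let $(\sX',\sY')$ be any t-structure in $\sD$. A simple-minded collection $\sS$ contained in $\sX'\cap F\sY'$ is admissible.
\end{lemma}

\begin{proof}
We have $\sX_\sS\subseteq\sX'$ and $\Sigma\sY_\sS\subseteq F\sY'$. Taking left perpendicular categories in the second inclusion gives $F\sX'\subseteq\Sigma\sX_\sS$.
\end{proof}

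\begin{corollary}\label{cor:bijection}
The functor $\pi$ induces a bijection from the simple-minded collections contained in $\Fw$ to the $w$-simple-minded systems in $\Cw$ that have a $(2w+1)$-orthogonal lift to $\Fw$.
\end{corollary}

\begin{proof}
The map is well defined by Lemma~\ref{lem:admissible} and Proposition~\ref{prop:forward}. It is injective because lifts to $\Fw$ are unique. Let $\sS\subseteq\Fw$ be a $(2w+1)$-orthogonal lift of a $w$-simple-minded system. For $s,s'\in\sS$, $i\geq1$ and $1\leq j\leq w$, we have
\[
\Hom(s,\Sigma^jF^is')\simeq\Hom(\Sigma^{w+j}F^{i-1}s',s)^* .
\]
This vanishes by assumption if $i=1$, and because $\Hom(F\sX,F\sY)=0$ if $i\geq2$. So $\sS$ is a slice, and Proposition~\ref{prop:backward} applies.
\end{proof}

\section{Maximal orthogonal collections}\label{sec:maximal}

In this section $A$ is \emph{piecewise hereditary}: we fix a triangle equivalence $\sD\simeq\Db(\sH)$, where $\sH$ is a hereditary abelian $\kk$-category. Let $(\sX_\sH,\sY_\sH)$ be the t-structure with heart $\sH$, and put $\Fw(\sH)=\sX_\sH\cap F\sY_\sH$. If $A$ is hereditary and $\sH$ is its module category, this is $\Fw$.

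\begin{theorem}[Theorem~\ref{A}]\label{thm:hereditary}
For a collection $\sM$ in $\Cw$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\sM=\pi\sS$ for a simple-minded collection $\sS\subseteq\Fw(\sH)$;
\item $\sM$ is a $w$-simple-minded system;
\item $\sM$ is a $w$-Riedtmann configuration and $|\sM|<|\kb|$;
\item $\sM$ is maximal $w$-orthogonal and $|\sM|<|\kb|$.
\end{enumerate}
In this case $\sS$ is unique and $|\sM|=n$.
\end{theorem}

Each indecomposable object of $\sD$ lies in some $\Sigma^a\sH$, and we call $a$ its \emph{degree}. A nonzero morphism between indecomposable objects raises the degree by $0$ or $1$. As $\Hom(x,\SSS x)\neq0$, the functor $F$ raises the degree by $w$ or $w+1$. An indecomposable object $x$ lies in $\Fw(\sH)$ if and only if $\deg x\geq0>\deg F^{-1}x$. Each $F$-orbit of indecomposable objects therefore meets $\Fw(\sH)$ exactly once, in an object of degree between $0$ and $w$.

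For the rest of the proof, let $\sM$ be a $w$-orthogonal collection in $\Cw$. Recall that $\pi$ is essentially surjective. Let $\tM$ be the preimage of $\sM$ and put $\sS=\tM\cap\Fw(\sH)$. Using \eqref{eq:serre}, define
\begin{align*}
\sZ&=\{d\in\sD\mid\Hom(\Sigma^j\tM,d)=0\text{ for }0\leq j\leq w\}\\
&=\{d\in\sD\mid\Hom(\Sigma^jd,\tM)=0\text{ for }0\leq j\leq w\}.
\end{align*}
The \emph{Ext-quiver} of $\tM$ has an arrow $u\to v$ whenever $\Hom(u,\Sigma v)\neq0$. The degree does not increase along arrows, and loops count as oriented cycles. We first show that maximality forces $\sZ=0$, and then treat the cases in which this quiver does and does not have a cycle.

\begin{lemma}\label{lem:brick}
If $\sM$ is maximal $w$-orthogonal, then $\sZ=0$.
\end{lemma}

\begin{proof}
Suppose $\sZ\neq0$. Among the nonzero objects $d=\Sigma^ah$ of $\sZ$ with $h\in\sH$, choose one with $\dim_\kk\End(h)$ minimal. The condition $\Sigma^ah\in\sZ$ is a list of conditions of the form $\Hom_\sH(y,h)=0$ or $\Ext^1_\sH(y,h)=0$. Those of the first kind pass to subobjects. Those of the second kind pass to quotients, as $\sH$ is hereditary. So if $h\twoheadrightarrow h'\hookrightarrow h$ is the image factorisation of a nonzero endomorphism $f$, then $\Sigma^ah'\in\sZ$. Composition with these two maps embeds $\End(h')$ linearly in $\End(h)$. By minimality the embedding reaches $1_h$, so $f$ is invertible. Thus $\End(d)$ is a division ring.

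For degree reasons, $\Hom(\Sigma^jF^id,d)=0$ whenever $i,j\geq0$ are not both zero. By \eqref{eq:serre}, also $\Hom(\Sigma^jd,F^id)=0$ for $i\geq1$ and $j<w$. Hence $\tM\cup F^\bZ d$ is $w$-orthogonal and strictly contains $\tM$. So $\sM$ is not maximal.
\end{proof}

\subsection{Deforming a cycle}
The following lemma does not use the hereditary property.

\begin{lemma}\label{lem:deform}
Let $E$ be a bounded complex of finitely generated projective $A$-modules which is nonzero in $\sD$ and satisfies $\Hom(E,\Sigma^{-1}E)=0=\Hom(E,\Sigma^2E)$. Let $\xi\colon E\to\Sigma E$, and let $\sN$ be a set of fewer than $|\kb|$ objects of $\sD$ such that the complex
\begin{equation}\label{eq:exact}
\Hom(N,\Sigma^{-1}E)\to\Hom(N,E)\to\Hom(N,\Sigma E)
\end{equation}
induced by $\xi$ is exact for each $N\in\sN$. Then there is a nonzero object $E'\in\sN^\perp$, represented by a complex that vanishes in every degree in which $E$ does.
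\end{lemma}

\begin{proof}
We represent each $N$ by a bounded complex of finitely generated projective modules, and write $\Hom^\bullet$ and $\End^\bullet$ for morphism complexes.

\emph{Step 1: a formal deformation.} Let $\delta_0$ be the differential of $E$, and let $\delta_1\in\End^1(E)$ be a cocycle representing $\xi$. We choose $\delta_m\in\End^1(E)$ inductively so that
\[
\delta_0\delta_m+\delta_m\delta_0=-\sum_{0<i<m}\delta_i\delta_{m-i}.
\]
This is possible because the preceding equations make the right-hand side a cocycle, and $H^2(\End^\bullet(E))=0$. Then $\delta=\sum_i\delta_iz^i$ has square zero. Put $K=\kk((z))$ and $E_K=(E\otimes_\kk K,\delta)$.

Since $H^{-1}(\End^\bullet(E))=0$, multiplication by $z$ is injective on the zeroth cohomology of $(\End^\bullet(E)[[z]],[\delta,-])$. The class of the identity is nonzero modulo $z$, so it remains nonzero over $K$. Thus the bounded complex $E_K$ of projective $A\otimes_\kk K$-modules is not contractible, and hence is not acyclic.

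\emph{Step 2: vanishing over $K$.} For $N\in\sN$, let $V=\Hom^\bullet(N,E)[[z]]$ with the differential $\partial$ defined by $\delta$, and let $\partial_0$ be the undeformed differential. Take a cocycle $f=f_0+zf_1+\cdots$ in $V^0$. Then $\partial_0f_0=0$ and $\delta_1f_0=-\partial_0f_1$. By exactness of \eqref{eq:exact}, we can write $f_0=\delta_1a+\partial_0b$ with $a,b\in\Hom^{-1}(N,E)$ and $\partial_0a=0$. Now $z^{-1}\partial a$ is a cocycle of $V$ whose class is killed by $z$, and
\[
f-z^{-1}\partial a-\partial b
\]
is $z$ times a cocycle. So $z$ acts surjectively on the quotient of $H^0(V)$ by its torsion submodule. By Nakayama's lemma, $H^0(V\otimes_{\kk[[z]]}K)=0$.

\emph{Step 3: specialisation.} Let $R\subseteq K$ be the finitely generated $\kk$-algebra generated by the coordinates of $\delta$ in a basis of $\End^1(E)$. The image of a $\kk$-algebra homomorphism $\varphi\colon R\to\kb$ is a finite field extension $\kk'$ of $\kk$. So $E_\varphi=(E\otimes_\kk\kk',\varphi(\delta))$ is a bounded complex of finitely generated projective $A$-modules. Ranks of matrices cannot increase under $\varphi$, so $E_\varphi$ is not acyclic.

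For $N\in\sN$, choose nonzero minors of maximal size of the two differentials of $V$ adjacent to $V^0$, and let $r_N\in R$ be their product. If $\varphi(r_N)\neq0$, then both ranks are preserved, and Step~2 gives $\Hom(N,E_\varphi)=0$.

By Noether normalisation, the domain $R$ is finite over a polynomial subalgebra $R_0$, and each $r_N$ divides a nonzero element of $R_0$. Fewer than $|\kb|$ nonzero polynomials are simultaneously nonzero at some $\kb$-point: fix the variables one at a time, noting that each polynomial excludes finitely many values at each stage. Such a point extends to a homomorphism $\varphi\colon R\to\kb$, and we take $E'=E_\varphi$.
\end{proof}

\begin{proposition}\label{prop:cycle}
If $|\sM|<|\kb|$ and the Ext-quiver of $\tM$ has an oriented cycle, then $\sZ\neq0$.
\end{proposition}

\begin{proof}
Take distinct $u_1,\dots,u_r\in\tM$ and nonzero morphisms $\xi_i\colon u_i\to\Sigma u_{i+1}$, with indices modulo $r$. Put $E=\bigoplus_iu_i$ and $\xi=\sum_i\xi_i$, and represent $E$ by a bounded complex of finitely generated projective modules. All the $u_i$ have the same degree, so $\Hom(E,\Sigma^{-1}E)=0=\Hom(E,\Sigma^2E)$.

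We claim that \eqref{eq:exact} is exact for $N=\Sigma^ju$ with $u\in\tM$ and $0\leq j\leq w$. If $j<w$, a nonzero morphism $N\to E$ is an isomorphism onto one of the summands $u_i$. So the second map in \eqref{eq:exact} is injective. In the same way, $\xi$ induces an injection $\Hom(E,Fu)\to\Hom(\Sigma^{-1}E,Fu)$. By \eqref{eq:serre}, the first map in \eqref{eq:exact} is therefore surjective if $j=w$. This proves the claim.

The members of $\sS$ have degrees between $0$ and $w$, and $H^l(s)=\Hom(A,\Sigma^ls)$. Hence their cohomology lies in a common finite interval. By \eqref{eq:far}, there is an $m$ such that $\Hom(\Sigma^jF^i\sS,E')=0$ for $|i|>m$ and $0\leq j\leq w$, for all complexes $E'$ that vanish wherever $E$ does. The set
\[
\sN=\{\Sigma^jF^is\mid s\in\sS,\ 0\leq j\leq w,\ |i|\leq m\}
\]
has fewer than $|\kb|$ elements, since $\kb$ is infinite. Lemma~\ref{lem:deform} now produces a nonzero object of $\sZ$.
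\end{proof}

\subsection{The acyclic case}

\begin{proposition}\label{prop:acyclic}
If the Ext-quiver of $\tM$ has no oriented cycle and $\sZ=0$, then $\sS$ is a simple-minded collection.
\end{proposition}

\begin{proof}
Let $s,s'\in\sS$. We have $\Hom(\Sigma^ws,s')\simeq\Hom(s',Fs)^*=0$, and $\Hom(\Sigma^js,s')=0$ for $j>w$ for degree reasons. So $\sS$ is $\infty$-orthogonal, as observed in \cite{IJ}. If $\Hom(s,\Sigma^js')\neq0$ with $j\geq1$, then either $\deg s'<\deg s$, or the degrees agree and $j=1$. By acyclicity, every finite subset of $\sS$ can therefore be ordered into an exceptional sequence, with division endomorphism rings. The Euler form on such a sequence is triangular with nonzero diagonal, so $|\sS|\leq n$. Furthermore, $\sD={}^\perp\thick(\sS)*\thick(\sS)$ by \cite[Theorem 3.2]{Bondal}, whose proof applies equally to division rings.

Suppose that $\thick(\sS)\neq\sD$. Then there is an indecomposable object $d$ with $\Hom(d,\Sigma^\bZ\sS)=0$. After shifting, $\deg d=-1$. We claim that $d$ lies in
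\[
\sW=\extn{\tM}_w^\perp=\{x\mid\Hom(\Sigma^jx,\tM)=0\text{ for }1\leq j\leq w\}.
\]
Indeed, let $s\in\sS$ and $0\leq j<w$, and consider
\[
\Hom(\Sigma^jF^is,d)\simeq\Hom(\Sigma^{w-j}d,F^{i+1}s)^* .
\]
For degree reasons, the left-hand side vanishes if $i\geq0$ and the right-hand side vanishes if $i\leq-2$. For $i=-1$ the right-hand side vanishes by the choice of $d$.

We now modify $d$ to obtain an object of $\sZ$. Let $x\in\sW$, and let $x'$ be the cocone of a nonzero morphism $x\to u$ with $u\in\tM$. Then $x'\in\sW$ by Lemma~\ref{lem:basic}(4). For $v\in\tM$ there is an exact sequence
\[
\Hom(u,v)\to\Hom(x,v)\to\Hom(x',v)\to\Hom(u,\Sigma v).
\]
So if there is no arrow $u\to v$, then $\Hom(x',v)$ is a quotient of $\Hom(x,v)$. For $v=u$ it is a proper quotient.

Since $\sS$ is finite, only finitely many members of $\tM$ have degree $-2$, $-1$ or $0$. List them as $u_1,\dots,u_r$ in such a way that arrows increase the index. Starting from $d$, take cocones until there are no nonzero morphisms to $u_1$, then do the same for $u_2$, and so on. No morphisms to earlier members of the list reappear. None appear to members of positive degree either, since these receive no morphisms from $d$ and no arrows from the $u_l$. We arrive at a triangle
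\[
x\to d\to e\to\Sigma x
\]
with $e\in\extn{\tM}$, $x\in\sW$, and $\Hom(x,v)=0$ for all $v\in\tM$ of degree at least $-2$.

As $d\in\sW$, we have $\Hom(e,d)=0$. So $d\to e$ is not a split monomorphism, and $x\to d$ is nonzero. Hence $x$ has an indecomposable summand $x_0$ of degree at least $-2$. This summand has no nonzero morphisms to objects of degree less than $-2$. Thus $x_0\in\sW\cap{}^\perp\tM=\sZ$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
Lemma~\ref{lem:admissible} and Proposition~\ref{prop:forward} give $(1)\Rightarrow(2)$. Corollary~\ref{cor:finite} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is clear. If (4) holds, then $\sZ=0$ by Lemma~\ref{lem:brick}. The Ext-quiver of $\tM$ is then acyclic by Proposition~\ref{prop:cycle}, and Proposition~\ref{prop:acyclic} gives (1). Finally, lifts to $\Fw(\sH)$ are unique, and $|\sS|=n$ by Theorem~\ref{thm:KY}.
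\end{proof}

\subsection{Consequences}
The cardinality bound in Theorem~\ref{thm:hereditary} is optimal.

\begin{corollary}\label{cor:gap}
A maximal $w$-orthogonal collection in $\Cw$ has either $n$ or $|\kb|$ members. If $A=\kk Q$ for a connected acyclic quiver $Q$, the second case occurs if and only if $Q$ is not Dynkin.
\end{corollary}

\begin{proof}
There are at most $|\kb|$ isomorphism classes of objects in $\sD$, which gives the first claim. If $Q$ is Dynkin, then $\Cw$ has finitely many indecomposable objects. Otherwise $Q$ has a Euclidean subquiver. Extending a simple regular representation in a homogeneous tube by zero gives a module $h$ with $\End(h)$ a division ring and $\Ext^1(h,h)\neq0$. As in the proof of Lemma~\ref{lem:brick}, $\{\pi h\}$ is $w$-orthogonal, so by Zorn's lemma it lies in a maximal $w$-orthogonal collection. This has $|\kb|$ members, by Lemma~\ref{lem:brick} and Proposition~\ref{prop:cycle}.
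\end{proof}

For $\kk$ algebraically closed, \cite[Theorem B]{CSPP} is a bijection between the $w$-simple-minded systems in $\Cw(\kk Q)$ and the positive $w$-noncrossing partitions of the Weyl group of $Q$. By Theorem~\ref{thm:hereditary}, these partitions therefore parametrise the finite maximal $w$-orthogonal collections.

For $w=1$, the category $\Cw$ is the stable module category of the trivial extension $A\ltimes A^*$; see \cite[Theorem 2]{Keller}. A weakly simple-minded system in the sense of \cite{KL} is a $1$-Riedtmann configuration, so we obtain the following case of Zhang's conjecture.

\begin{corollary}
Over the trivial extension of a piecewise hereditary algebra, every finite weakly simple-minded system is a simple-minded system.
\end{corollary}

\section{Non-hereditary algebras}\label{sec:nonhereditary}

We return to an arbitrary algebra $A$ of finite global dimension. Let $\sL$ be the collection of simple modules, and write $P_t$ for the projective cover of $t\in\sL$. Both results of this section are obtained by mutating the $w$-simple-minded system $F^\bZ\sL$ of Proposition~\ref{prop:forward}.

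\subsection{Surjectivity characterises hereditary algebras}

\begin{theorem}\label{thm:converse}
For each $w\geq1$, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $A$ is hereditary;
\item every $w$-simple-minded system in $\Cw$ is the image of a simple-minded collection contained in $\Fw$;
\item every lift to $\Fw$ of a $w$-simple-minded system in $\Cw$ is a simple-minded collection.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:hereditary} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ holds because lifts to $\Fw$ are unique. Assume (3).

\emph{Step 1.} Let $\sJ\subseteq\sL$, and mutate $F^\bZ\sL$ at $F^\bZ\sJ$, making the choices so that $(F^it)'=F^i(t')$. After shifting by $\Sigma^{-1}$, Propositions~\ref{prop:mutation} and~\ref{prop:gradable} show that
\[
\sS=\sJ\cup\{\Sigma^{-1}Ft'\mid t\in\sL\setminus\sJ\}
\]
is a lift of a $w$-simple-minded system in $\Cw$. We check that $\sS\subseteq\Fw$. This is clear for $\sJ$, so let $t\in\sL\setminus\sJ$.

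By \eqref{eq:vanish} and induction, all the objects $r_i$ used in \eqref{eq:mutation} lie in $F^{\leq0}\sJ$. So $t'\in\extn{F^{\leq0}\sL}\subseteq\Sigma\sY$, that is, $\Sigma^{-1}Ft'\in F\sY$. For $u\in F^{<0}\sL$ and $0\leq j<w$, Proposition~\ref{prop:mutation}(1) and (2) give
\[
\Hom(\Sigma^ju,\Sigma^{-1}Ft')\simeq\Hom(\Sigma^{w-1-j}t',u)^*=0 .
\]
Hence $\Sigma^{-1}Ft'\in\extn{F^{<0}\sL}_w^\perp=\sX$, by Proposition~\ref{prop:backward}. Thus $\sS\subseteq\Fw$, and $\sS$ is $\infty$-orthogonal by (3). By \eqref{eq:serre}, this implies
\begin{equation}\label{eq:tprime}
\Hom(t',\Sigma^j\sJ)=0\qquad\text{for all }j\geq1 .
\end{equation}

\emph{Step 2.} Let $\bar t$ be the quotient of $P_t$ by the sum of the images of all maps $P_u\to\rad P_t$ with $u\in\sL\setminus\sJ$. Then $\rad\bar t\in\extn{\sJ}$ and $\Hom(\bar t,\sJ)=0=\Ext^1(\bar t,\sJ)$. We claim that
\begin{equation}\label{eq:tbar}
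\Ext^j(\bar t,\sJ)=0\qquad\text{for all }j\geq0 .
\end{equation}
By \eqref{eq:vanish} and Lemma~\ref{lem:swap}, $e_t\in e^-*e^0$ with $e^-\in\extn{F^{<0}\sJ}$ and $e^0\in\extn{\sJ}$. The cone $M$ of $e^-\to t'$ lies in $e^0*t$, so it is a module. By \eqref{eq:vanish} we have $\Hom(e^-,\Sigma^{\geq0}\sJ)=0$, and \eqref{eq:tprime} then gives $\Ext^j(M,\sJ)=0$ for $j\geq1$. The surjections $M\to t$ and $\bar t\to t$ both have kernel in $\extn{\sJ}$, so each factors through the other. The resulting endomorphism of $\bar t$ is surjective on the top, and hence invertible. So $\bar t$ is a summand of $M$, which proves \eqref{eq:tbar}.

\emph{Step 3.} First take $\sJ=\sL\setminus\{t\}$. By \eqref{eq:tbar}, the finite minimal projective resolution of $\bar t$ has all its terms in $\add P_t$. Comparing Loewy lengths, a nonzero module in $\add P_t$ cannot embed in the radical of another one. So $\bar t=P_t$. Thus no simple module $t$ is a composition factor of $\rad P_t$. In particular, $\Ext^1(t,t)=0$.

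Now take $\sJ=\{s\}$, so that $\extn{\sJ}=\add s$. For $t\neq s$, \eqref{eq:tbar} gives
\[
\Ext^2(t,s)\simeq\Ext^1(\rad\bar t,s)=0 .
\]
Each simple module $t\neq s$ lies in $\bar t*\add\Sigma s$, and $\rad P_s$ is filtered by such modules. By \eqref{eq:tbar} and Lemma~\ref{lem:swap}, $\rad P_s\in\extn{\bar t\mid t\neq s}*\Sigma s^{\oplus a}$ for some $a\geq0$. Consequently,
\[
\Ext^{j+2}(s,s)\simeq\Ext^{j+1}(\rad P_s,s)\simeq\Ext^j(s,s)^{\oplus a}\qquad\text{for all }j\geq0 .
\]
Finite global dimension forces $a=0$. So $\Ext^2$ vanishes between all simple modules, and $A$ is hereditary.
\end{proof}

\subsection{A system that comes from no collection}
One might hope to recover surjectivity by allowing simple-minded collections outside $\Fw$, or even inadmissible ones. This already fails in global dimension two.

\begin{theorem}\label{thm:example}
For every field $\kk$ and every $w\geq1$, there are a Nakayama algebra $A$ of global dimension two and a $w$-simple-minded system in $\Cw(A)$ with a member $\pi x$ such that $\Hom(\Sigma^{w+2}x,x)\neq0$. This system is not the image of any simple-minded collection of $\Db(A)$.
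\end{theorem}

\begin{proof}
The last assertion follows from the first, because the objects with image $\pi x$ are the $F^ix$, and they all have a negative self-extension. By Proposition~\ref{prop:gradable}, it suffices to find a $w$-simple-minded system in $\sD$ containing such an $x$. This problem depends only on the triangulated category $\sD$.

Put $r=w+2$ and $n=2r$. Take the oriented cycle $1\to2\to\cdots\to n\to1$, choose $r$ vertices, and factor out the paths of length two whose middle vertex is one of those chosen. For every choice, the resulting gentle algebra has Avella-Alaminos--Gei\ss\ invariant $\{(r,0),(n-r,n)\}$. This is a complete derived invariant of gentle algebras with one cycle \cite{AG}, so all these algebras are derived equivalent. Choosing the even vertices gives global dimension two. We may therefore compute with the algebra $A$ given by the vertices $1,\dots,r$.

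Write $L_i$, $P_i$ and $I_i$ for the simple, projective and injective modules at $i$, and put $t=L_1$ and $s=L_r$. The minimal projective resolution of $t$ is
\[
0\to P_{r+1}\to P_r\to\cdots\to P_2\to P_1 .
\]
Hence $\Ext^j(t,s)\neq0$ if and only if $j=w+1$. Also $\Ext^1(s,s)=0$.

Let $u$ be a simple module, $1\leq j\leq w$ and $i\neq0$. By \eqref{eq:bounds} and \eqref{eq:vanish}, $\Hom(u,\Sigma^jF^is)$ vanishes unless $(i,j)=(-1,w)$. In that case it is $\Hom_A(\nu u,s)$, where $\nu u=H^0(\SSS u)$. The module $\nu t$ is the cokernel of $I_2\to I_1$, which is uniserial with composition factors $L_r,\dots,L_n$ from the top. The module $\nu s$ is a quotient of $I_r$, whose top is $L_{r-1}$. For $\sR=F^\bZ s$ we conclude that
\[
\Hom(\sR,\Sigma\sR)=0\qquad\text{and}\qquad\Hom(t,\Sigma^j\sR)=0\quad\text{for }1\leq j<w,
\]
while $\Hom(t,\Sigma^wF^is)$ is one-dimensional for $i=-1$ and zero otherwise.

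Mutate $F^\bZ\sL$ successively at $\sR,\Sigma\sR,\dots,\Sigma^{w-1}\sR$. The first $w-1$ mutations leave $t$ unchanged. The last one replaces it by the object $x$ in the non-split triangle
\[
y\to x\to t\to\Sigma y,\qquad y=\Sigma^{w-1}F^{-1}s .
\]
So $x$ belongs to a $w$-simple-minded system in $\sD$. By \eqref{eq:vanish}, the spaces $\Hom(y,\Sigma Fy)$, $\Hom(y,\Sigma Ft)$ and $\Hom(t,\Sigma Ft)$ vanish, and hence so does $\Hom(x,\Sigma Ft)$. The triangle therefore induces injections
\[
0\neq\Ext^{w+1}(t,s)=\Hom(t,\Sigma^2Fy)\hookrightarrow\Hom(x,\Sigma^2Fy)\hookrightarrow\Hom(x,\Sigma^2Fx).
\]
By \eqref{eq:serre}, the last space is dual to $\Hom(\Sigma^{w+2}x,x)$.
\end{proof}

\begin{remark}
For algebras that are not piecewise hereditary, we do not know whether every finite $w$-Riedtmann configuration in $\Cw$ is a $w$-simple-minded system. Nor do we know whether a $w$-simple-minded system without a slice must have $n$ members.
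\end{remark}

\end{document}
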